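\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\renewcommand{\refname}{Bibliography}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\oX}{\overline X}
\newcommand{\oC}{\overline C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\orb}{\operatorname{orb}}

\begin{document}

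\title[Logarithmic zeros and BNS sets]{Logarithmic zeros and the Bieri--Neumann--Strebel sets of quasi-projective groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonzero real character of the fundamental group of a smooth complex quasi-projective variety lies outside the BNS set exactly when it is pulled back from a hyperbolic orbicurve. This theorem of Rogov, recently reproved by Liu, extends Delzant's theorem on compact K\"ahler manifolds. We give a short proof, which uses no Albanese map, no hyperplane sections and no Lefschetz theorem for $1$-forms. The character is represented by a logarithmic form, and the question is decided by one integer attached to each component of the zero set of this form in the logarithmic cotangent bundle.

The same proof covers quasi-K\"ahler manifolds. It follows that virtually solvable quasi-K\"ahler groups are virtually nilpotent.
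\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The theorems of Delzant, Rogov and Liu}

Bieri, Neumann and Strebel \cite{BNS} attached to a finitely generated group $\Gamma$ a set $\Sigma(\Gamma)$ of rays in $H^1(\Gamma,\R)$, which detects the finitely generated subgroups among those containing $[\Gamma,\Gamma]$. This set is usually hard to compute. For K\"ahler groups it was found by Delzant, who used it to show that solvable K\"ahler groups are virtually nilpotent.

\begin{thrm}[Delzant, \cite{Delz}]\label{delzant}
A nonzero class $\chi\in H^1(X,\R)$ on a compact K\"ahler manifold $X$ satisfies $[\chi]\notin\Sigma(\pi_1(X))$ if and only if it is pulled back along a fibration of $X$ over a hyperbolic orbicurve.
\end{thrm}

The proof rests on Simpson's Lefschetz theorem for the leaves of a holomorphic $1$-form \cite{Simp}. Rogov \cite{Rog} extended Theorem \ref{delzant} to smooth quasi-projective varieties. He controls the primitive of a logarithmic form on semialgebraic fundamental domains by means of the Albanese map, and adapts Simpson's theorem after cutting $X$ down to a surface.

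Liu \cite{Liu} has recently objected to one step of this adaptation, the trivialisation in \cite[Lemma A.13]{Rog}, and has given another proof. It also goes through the Albanese map, a reduction to surfaces and a Lefschetz theorem. He analyses three types of critical neighbourhoods and moves paths along a controlled flow modelled on the work of Zhou \cite{Zhou}, first for rational characters and then in general.

\subsection{Main results}

Our purpose is to give a short direct proof of the theorem of Rogov and Liu. All varieties and manifolds below are connected. A manifold is \emph{quasi-K\"ahler} if it is the complement of a closed analytic subset in a compact K\"ahler manifold. Orbicurves and fibrations over them are defined in subsection \ref{orbicurves}. Fibrations are surjective, have connected general fibre, and are algebraic when $X$ is quasi-projective.

\begin{mainthm}[Theorem \ref{bns theorem}]\label{main}
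Suppose that $X$ is a smooth complex quasi-projective variety or, more generally, a quasi-K\"ahler manifold, with fundamental group $\Gamma$. For $0\neq\chi\in H^1(\Gamma,\R)$, conditions \textup{(i)} and \textup{(ii)} below are equivalent:
\begin{itemize}
\item[(i)] $[\chi]\notin\Sigma(\Gamma)$;
\item[(ii)] $\chi\in f^*H^1(\pi_1^{\orb}(\cC),\R)$ for some fibration $f\colon X\to\cC$ over a quasi-projective hyperbolic orbicurve.
\end{itemize}
In the situation of \textup{(ii)} one has $\chi=[f^*\re\eta]$ for a holomorphic logarithmic $1$-form $\eta$ on the curve underlying $\cC$.
\end{mainthm}

Delzant's method then gives the usual consequence.

\begin{maincor}[Section \ref{solvable}]\label{main solvable}
Let $X$ be as in Theorem \ref{main}. If $\pi_1(X)$ has a solvable quotient which is not virtually nilpotent, then some finite \'etale cover of $X$ fibres over a hyperbolic orbicurve. In particular, if $\pi_1(X)$ is virtually solvable, it is virtually nilpotent.
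\end{maincor}

\begin{rmk}
For quasi-projective $X$ these are Theorems A, B and C of \cite{Rog}. The quasi-K\"ahler case was suggested in \cite[Remark 1]{Rog}, and we know of no earlier proof. It costs nothing here, because the K\"ahler condition enters the proof of Theorem \ref{main} only through Lemma \ref{form}.
\end{rmk}

\subsection{Strategy of the proof}

Write $X=\oX\setminus D$, where $D$ is a simple normal crossing divisor. Represent $\chi$ by the real part of a logarithmic form $\omega$ with imaginary residues, and let $h$ be a primitive of $\re\omega$ on the universal cover. If the sets $\{h>t\}$ are connected, then $[\chi]\in\Sigma(\Gamma)$ (Lemma \ref{criterion}).

We study these sets locally on the compact manifold $\oX$, using the zero set $Z$ of $\omega$ \emph{as a section of $\Omega^1_{\oX}(\log D)$}. This set is compact and misses the poles of $\omega$. So near each connected component $Y$ of $Z$ the form has a holomorphic primitive $g$ vanishing on $Y$. Let $m(Y)$ be the greatest common divisor of the multiplicities of the components of $\{g=0\}$ which meet $Y$ and do not lie in $D$. The proof consists of four observations:
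\begin{itemize}
\item Connectedness of the sets $\{h>t\}$ can be checked locally on $\oX$, by a Lebesgue number argument (Lemma \ref{local to global}).
\item It holds near a point outside $Z$, because there $h$ is an affine function on a convex set (Lemma \ref{convex}).
\item It holds near $Y$ if $m(Y)=1$, by the homotopy sequence of $g$ (Lemma \ref{good tube}).
\item If $m(Y)\ne1$, then a polynomial in $1/g$ is the principal part of a meromorphic function on $\oX$. This function gives the fibration, and $m(Y)\neq1$ makes its base hyperbolic (Proposition \ref{fibration}).
\end{itemize}

Several ingredients come from earlier work. Tubes around the zeros of a form, and the alternative according to whether the zero level of $g$ leaves the tube, go back to Simpson \cite{Simp}. Our treatment of tubes is close to that of Zhou \cite{Zhou}, and Lemma \ref{good tube} is a variant of the lemma of Nori \cite[Lemma 1.5]{Nori} used there. Raising a path repeatedly by a fixed amount is done with flows in \cite{Zhou} and \cite{Liu}. The choice of $\omega$ is the one made in \cite{Rog} and \cite{Liu}, and the real oriented blow-up appears in \cite{Liu}. The meromorphic function is produced by the classical Mittag-Leffler argument from the theory of compact Riemann surfaces.

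The simplification has three sources. First, $Z$ contains the zeros of $\omega$, its tangencies with $D$ and the troublesome crossings of $D$ all at once, so one kind of tube suffices in every dimension. Second, Lemma \ref{local to global} moves only finitely many points of a path, so no global flow or trivialisation has to be built, matched with the tubes, or controlled at infinity. Third, $m(Y)$ detects exactly the hyperbolic fibrations, so neither the Albanese map nor a separate discussion of elliptic curves and $\CC^\times$ is needed.

\subsection{Organisation of the paper}

Section \ref{prelim} introduces $\omega$, $Z$ and $m(Y)$ and proves the criterion for the BNS set. Section \ref{connectedness} contains the topological part of the argument. In Section \ref{proof of A} we construct the fibration and prove Theorem \ref{main}. Corollary \ref{main solvable} is deduced in Section \ref{solvable}.

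\section{Preliminaries}\label{prelim}

\subsection{The BNS set}

Let $S$ be a finite symmetric generating set of a group $\Gamma$. In the Cayley graph we join $\gamma$ to $\gamma s$ for $s\in S$.

\begin{df}
The ray $[\chi]$ of a nonzero homomorphism $\chi\colon\Gamma\to\R$ belongs to $\Sigma(\Gamma)$ if the vertices with $\chi\ge0$ span a connected subgraph of the Cayley graph.
\end{df}

This does not depend on $S$ \cite[Proposition 11.1]{Py}. Joining $\gamma$ to $s\gamma$ instead would change $\Sigma(\Gamma)$ by a sign, which does not affect Theorem \ref{main}. If $\varphi\colon\Gamma\to G$ is surjective, then projecting edge paths shows that
\begin{equation}\label{quotient}
[\varphi^*\chi_0]\in\Sigma(\Gamma)\ \Longrightarrow\ [\chi_0]\in\Sigma(G).
\end{equation}

\subsection{Logarithmic 1-forms}

Let $X$, $\Gamma$ and $\chi\neq0$ be as in Theorem \ref{main}. By resolution of singularities we write $X=\oX\setminus D$, where $D$ is a simple normal crossing divisor, possibly empty, in a compact K\"ahler manifold $\oX$. We take $\oX$ projective if $X$ is quasi-projective.

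Coordinates $z_1,\dots,z_n$ on a polydisc centred at $p\in\oX$ are \emph{adapted} if $D$ is given there by $z_1\cdots z_k=0$, with $k=0$ for $p\in X$. The divisor cuts $\oX$ into finitely many smooth \emph{strata}, one of which is $X$. The stratum through $p$ is given near $p$ by $z_1=\dots=z_k=0$.

We need one fact from Hodge theory: global logarithmic forms are closed, and
\[
H^1(X,\CC)=H^0\big(\oX,\Omega^1_{\oX}(\log D)\big)\oplus\overline{H^0\big(\oX,\Omega^1_{\oX}\big)}.
\]
This follows from the degeneration of the logarithmic Hodge--de Rham spectral sequence, see \cite[3.2.13--3.2.14]{Del} and \cite[Section 8.4]{Voi}.

\begin{lemma}\label{form}
There is a closed form $\omega\in H^0(\oX,\Omega^1_{\oX}(\log D))$ with purely imaginary residues such that $\chi=[\re\omega]$.
\end{lemma}

\begin{proof}
Decompose $\chi=[\omega_1+\overline{\omega_2}]$ as above and put $\omega:=\omega_1+\omega_2$. Taking real parts gives $\chi=[\re\omega]$. The residue of $\omega$ along a component of $D$, multiplied by $2\pi\sqrt{-1}$, is the value of $\chi$ on a meridian, which is real.
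\end{proof}

We fix this $\omega$. On an adapted polydisc it has the form
\begin{equation}\label{local form}
\omega=\sum_{i\le k}a_i\frac{dz_i}{z_i}+du,\qquad a_i\in\sqrt{-1}\,\R,\quad u\text{ holomorphic}.
\end{equation}
Let $\pi\colon\tX\to X$ be the universal cover and $h\colon\tX\to\R$ a primitive of $\pi^*\re\omega$, so that $h(\gamma x)=h(x)+\chi(\gamma)$. For $W\subseteq\tX$ we write $W_{>t}:=W\cap\{h>t\}$.

\subsection{Logarithmic zeros and their multiplicities}\label{zeros}

Let $Z\subset\oX$ be the zero set of $\omega$ as a section of the vector bundle $\Omega^1_{\oX}(\log D)$. It is a compact analytic set. In the notation of \eqref{local form}, the centre $p$ of the polydisc satisfies
\begin{equation}\label{Z}
p\in Z\iff a_1=\dots=a_k=0\ \text{ and }\ \frac{\partial u}{\partial z_j}(p)=0\text{ for all }j>k.
\end{equation}
In other words, $\omega$ has no pole at $p$, and its restriction to the stratum through $p$ vanishes at $p$.

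Thus $\omega$ has a holomorphic primitive $u$ near any point of $Z$. This primitive is locally constant on $Z$. Indeed, a dense open part of each local irreducible component of $Z$ is a submanifold of a single stratum, and $du$ restricts to zero on it. So at each point of $Z$ exactly one germ of a primitive vanishes on $Z$, and these germs glue. For every connected component $Y$ of $Z$ we obtain an open set $V\subseteq\oX$ and a holomorphic function $g\colon V\to\CC$ with
\[
V\cap Z=Y,\qquad dg=\omega,\qquad g|_Y=0.
\]
Since $\omega\ne0$, the function $g$ is nowhere locally constant. By \eqref{Z},
\begin{equation}\label{submersion}
\text{on $V\setminus Y$ the restriction of $g$ to each stratum is a submersion.}
\end{equation}

\begin{df}\label{multiplicity}
The \emph{multiplicity} $m(Y)$ is the greatest common divisor of the vanishing orders of $g$ along those irreducible components of $g^{-1}(0)$ which meet $Y$ and are not contained in $D$. If there are no such components, $m(Y):=0$.
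\end{df}

\subsection{The Bieri--Neumann--Strebel criterion}

The following is the usual geometric criterion, cf.\ \cite[Theorem G]{BNS}. It applies to the open manifold $X$ because the residues are imaginary.

\begin{lemma}\label{criterion}
If $\tX_{>t}$ is connected for every $t\in\R$, then $[\chi]\in\Sigma(\Gamma)$.
\end{lemma}

\begin{proof}
Let $K$ be the real oriented blow-up of $\oX$ along the components of $D$. Over an adapted polydisc it is obtained by writing $z_i=r_ie^{\sqrt{-1}\theta_i}$ for $i\le k$ and allowing $r_i=0$. It is a compact manifold with corners whose interior is $X$, so $\tX$ is the interior of its universal cover $\widetilde K$. By \eqref{local form} we have $\re\omega=-\sum\operatorname{Im}(a_i)\,d\theta_i+d\re u$. Hence $h$ extends continuously to $\widetilde K$.

Take a relatively compact open set $\Phi\subset\widetilde K$ whose translates cover $\widetilde K$. Then $S:=\{\gamma\mid\gamma\Phi\cap\Phi\ne\varnothing\}$ is a finite symmetric generating set, and $R:=\sup_\Phi h$ is finite. Normalise $h$ so that $h(x_0)=0$ for some $x_0\in\Phi\cap\tX$. Choose $s\in S$ and $j>0$ with $j\chi(s)>R\ge0$.

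Let $\chi(\gamma)\ge0$. Join $s^jx_0$ to $\gamma s^jx_0$ by a path in $\tX_{>R}$. Following the path we find translates $\gamma_0\Phi,\dots,\gamma_l\Phi$ which meet it, with $\gamma_0=s^j$, $\gamma_l=\gamma s^j$ and $\gamma_i\Phi\cap\gamma_{i+1}\Phi\neq\varnothing$. Since $h\le R+\chi(\gamma_i)$ on $\gamma_i\Phi$, we have $\chi(\gamma_i)>0$. Therefore
\[
1,\ s,\ \dots,\ s^j=\gamma_0,\ \gamma_1,\ \dots,\ \gamma_l=\gamma s^j,\ \gamma s^{j-1},\ \dots,\ \gamma
\]
is an edge path along which $\chi\ge0$.
\end{proof}

\section{Connectedness of superlevel sets}\label{connectedness}

The goal of this section is the following statement.

\begin{thrm}\label{connected}
Suppose that $m(Y)=1$ for every connected component $Y$ of $Z$. Then $\tX_{>t}$ is connected for every $t\in\R$.
\end{thrm}

\subsection{From local to global}

\begin{df}
A \emph{sheet} over an open set $U\subseteq\oX$ is a connected component of $\pi^{-1}(U\setminus D)$. We call $U$ \emph{good} if $W_{>t}$ is connected or empty for every sheet $W$ over $U$ and every $t\in\R$.
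\end{df}

\begin{lemma}\label{local to global}
If $\oX$ is covered by good open sets, then $\tX_{>t}$ is connected for every $t$.
\end{lemma}

\begin{proof}
Fix a metric on $\oX$. By compactness there is $r>0$ such that every subset of diameter less than $3r$ lies in a good open set. Call two points of $\tX$ \emph{close} if they are joined by a path whose projection to $\oX$ has diameter less than $r$.

\medskip
\textbf{Step 1.} \textit{There is $\varepsilon>0$ such that every $x\in\tX$ is close to a point $x'$ with $h(x')\ge h(x)+\varepsilon$.}

As $\oX$ is compact, it suffices to find $\varepsilon$ when $\pi(x)$ ranges over some neighbourhood of a given point $p\in\oX$. Take an adapted polydisc $B$ centred at $p$, of diameter less than $r$, and write $\omega$ as in \eqref{local form}. If some $a_i\neq0$, then turning $z_i$ once around the origin in the right direction raises $h$ by $2\pi|a_i|$.

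Otherwise $\omega=du$ on $B$ with $u$ nonconstant. By the maximum principle there is $q\in B\setminus D$ with $2\varepsilon:=\re u(q)-\re u(p)>0$. If $\pi(x)$ lies in the neighbourhood $\{\re u<\re u(p)+\varepsilon\}$ of $p$, we obtain $x'$ by lifting a path from $\pi(x)$ to $q$ in $B\setminus D$.

\medskip
\textbf{Step 2.} \textit{If $x,y\in\tX_{>t}$ are joined by a path in $\tX_{>s}$, then they are joined by a path in $\tX_{>s'}$, where $s':=\min(s+\varepsilon,t)$.}

Choose points $x=x_0,x_1,\dots,x_l=y$ on the path so that consecutive ones are close. Keep $x'_0:=x$ and $x'_l:=y$, and for $0<i<l$ let $x'_i$ be given by Step 1. All the points $x'_i$ lie in $\tX_{>s'}$. Going through $x_i$ and $x_{i+1}$, we join $x'_i$ to $x'_{i+1}$ by a path whose projection has diameter less than $3r$. So these two points lie in one sheet $W$ over a good set, and they can be joined in $W_{>s'}$.

\medskip
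Any two points of $\tX_{>t}$ are joined in $\tX_{>s}$ for some $s$. Finitely many applications of Step 2 join them in $\tX_{>t}$.
\end{proof}

\subsection{Away from the zeros}

\begin{lemma}\label{convex}
Every point $p\in\oX\setminus Z$ has a good neighbourhood.
\end{lemma}

\begin{proof}
Write $\omega$ as in \eqref{local form}. If some $a_i\ne0$, replace the coordinate $z_i$ by $z_ie^{u/a_i}$. Otherwise \eqref{Z} gives $j>k$ with $\partial u/\partial z_j(p)\neq0$, and we replace $z_j$ by $u-u(p)$. In both cases we get an adapted polydisc $U$ on which $\omega$ is a linear combination, with constant coefficients, of the forms $dz_i/z_i$ for $i\le k$ and $dz_j$ for $j>k$.

In the coordinates $(\log z_1,\dots,\log z_k,z_{k+1},\dots,z_n)$ the universal cover of $U\setminus D$ is a convex subset of $\CC^n$. It maps onto any sheet $W$ over $U$, and $h$ pulls back to an affine function on it. Hence $W_{>t}$ is a continuous image of a convex set.
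\end{proof}

\subsection{Near the zeros}

Let $Y$, $V$ and $g$ be as in subsection \ref{zeros}. We write $\Delta$ for a disc $\{|v|<\delta\}\subset\CC$ and $\Delta^\times$ for the punctured disc.

\begin{lemma}\label{tube}
There are a disc $\Delta$ and a connected open set $T$, with $Y\subset T\subseteq g^{-1}(\Delta)$, such that
\[
g\colon T^\times:=T\setminus\big(D\cup g^{-1}(0)\big)\longrightarrow\Delta^\times
\]
is a locally trivial fibre bundle.
\end{lemma}

\begin{proof}
Take a smooth function $\rho\colon V\to[0,1]$ with compact support and $\rho|_Y=1$. By \eqref{submersion}, the set $g^{-1}(0)\setminus Y$ meets each stratum in a manifold. By Sard's theorem the restrictions of $\rho$ to these manifolds have a common regular value $\tau\in(0,1)$. Thus at each point of $\{\rho=\tau,\ g=0\}$ the restriction of $(g,\rho)$ to the stratum through that point is a submersion to $\CC\times\R$. This is an open condition on a point of $V$, because in adapted coordinates the directions of $z_{k+1},\dots,z_n$ are tangent to all nearby strata. Since $\{\rho=\tau\}$ is compact, the condition holds on $\{\rho=\tau,\ |g|<\delta\}$ for some $\delta>0$.

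Now $N:=\{\rho\ge\tau,\ 0<|g|<\delta\}$ is a manifold with boundary, $g\colon N\to\Delta^\times$ is proper, and Ehresmann's argument applies. Namely, near each point of $N$ the functions $z_1,\dots,z_k,g$, together with $\rho$ at a boundary point, are part of a smooth coordinate system. So the coordinate vector fields of $\Delta^\times$ lift to vector fields tangent to $\partial N$ and to the components of $D$, first locally and then globally by a partition of unity. By properness, their flows give local trivialisations of $g|_N$ which preserve $\partial N$ and $D$.

Let $T$ be the connected component of $\{\rho>\tau,\ |g|<\delta\}$ containing $Y$. Then $T^\times$ is open and closed in the bundle $N\setminus(\partial N\cup D)$, so it is itself a bundle over $\Delta^\times$.
\end{proof}

\begin{lemma}\label{good tube}
If $m(Y)=1$, then $T$ is good.
\end{lemma}

\begin{proof}
Let $W$ be a sheet over $T$ and put $G:=g\circ\pi\colon W\to\Delta$. Then $h-\re G$ is constant on $W$. The set $W^\times:=\{G\ne0\}$ is the complement of a proper analytic subset of $W$, so it is connected and dense. It is a covering space of $T^\times$, so $G\colon W^\times\to\Delta^\times$ is a Serre fibration. For its fibre $F$ we have the exact sequence
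\[
\pi_1(W^\times)\xrightarrow{\ G_*\ }\pi_1(\Delta^\times)=\Z\longrightarrow\pi_0(F)\longrightarrow\pi_0(W^\times)=\{*\}.
\]

Let $E$ be one of the components in Definition \ref{multiplicity}, and let $\mu$ be the order of $g$ along $E$. A small disc transverse to $E$ at a general point of $E\cap T$ lies in $T\setminus D$, and therefore lifts to $W$. The boundary of the lifted disc is a loop in $W^\times$ whose image under $G$ winds $\mu$ times around $0$. The numbers $\mu$ generate $\Z$, because $m(Y)=1$. So $G_*$ is surjective and $F$ is connected.

The intersection of $\Delta^\times$ with an open half-plane is connected or empty, hence so is its preimage $W^\times_{>t}$. This preimage is dense in $W_{>t}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
By Lemmas \ref{convex} and \ref{good tube}, good open sets cover $\oX$. Apply Lemma \ref{local to global}.
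\end{proof}

\section{The BNS set of the fundamental group}\label{proof of A}

\subsection{Orbicurves and fibrations}\label{orbicurves}

A \emph{quasi-projective orbicurve} $\cC$ is a smooth quasi-projective curve $C$ together with integers $m_b\ge1$ for $b\in C$, almost all equal to $1$. To obtain $\pi_1^{\orb}(\cC)$, remove the points with $m_b>1$ and kill, in the fundamental group of what remains, the $m_b$-th power of the meridian of each such $b$. Thus $H^1(\pi_1^{\orb}(\cC),\R)=H^1(C,\R)$. The orbicurve is \emph{hyperbolic} if
\[
e(\cC):=e(C)-\sum_{b\in C}\Big(1-\frac1{m_b}\Big)<0,
\]
where $e(C)$ is the topological Euler characteristic. In this case $\pi_1^{\orb}(\cC)$ is a lattice in $\operatorname{PSL}_2(\R)$, and the following fact is standard.

\begin{lemma}[{\cite[Proposition 11.15, Remark 11.16]{Py}; see also \cite[Proposition 2.3]{Liu}}]\label{fuchsian}
If $\cC$ is hyperbolic, then $\Sigma(\pi_1^{\orb}(\cC))$ is empty.
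\end{lemma}

One way to see it is the following. A nonempty BNS set is open, so it contains a rational ray, and then the group is an ascending HNN extension of a finitely generated subgroup \cite[Theorem A and Section 4]{BNS}. For a Fuchsian group this forces the Euler characteristic to vanish.

A \emph{fibration} $f\colon X\to\cC$ is a surjective holomorphic map $X\to C$, meromorphic on $\oX$, such that all but finitely many fibres are connected and $m_b$ divides the multiplicity of every component of $f^{-1}(b)$. If $\oX$ is projective, $f$ is algebraic by Chow's theorem.

A fibration induces a surjection $f_*\colon\Gamma\to\pi_1^{\orb}(\cC)$. Indeed, over the complement $C^\circ$ of a suitable finite set, $f$ is an open surjection with connected fibres, so $\pi_1(f^{-1}(C^\circ))$ maps onto $\pi_1(C^\circ)$ and hence onto $\pi_1^{\orb}(\cC)$. This map factors through $\Gamma$, because by the divisibility condition it kills the meridians of the components of the removed fibres.

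\subsection{The fibration defined by a multiple zero}

\begin{prop}\label{fibration}
Suppose that $m(Y)\ne1$ for some connected component $Y$ of $Z$. Then $\omega=f^*\eta$, where $f\colon X\to\cC$ is a fibration over a hyperbolic orbicurve and $\eta$ is a holomorphic logarithmic $1$-form on $C$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{$Y$ is a fibre of a map to a curve.} By \eqref{submersion}, a component of $g^{-1}(0)$ which contains a point outside $Y$ has multiplicity one and does not lie in $D$. As $m(Y)\neq1$, no such component meets $Y$. After shrinking $V$ we therefore have $g^{-1}(0)=Y$.

In the Mayer--Vietoris sequence
\[
\cO(\oX\setminus Y)\oplus\cO(V)\longrightarrow\cO(V\setminus Y)\longrightarrow H^1(\oX,\cO)
\]
the last space is finite-dimensional. So some nontrivial linear combination $P(1/g)$ of $g^{-1},g^{-2},\dots$ maps to zero in it. Hence there is $\varphi\in\cO(\oX\setminus Y)$ such that $\varphi-P(1/g)$ extends holomorphically to $V$. The function $g^{\deg P}\varphi$ is holomorphic on $V$ and has no zeros on $Y$. Thus $\varphi$ is a holomorphic map $\oX\to\mathbb P^1$ with $\varphi^{-1}(\infty)=Y$. Its Stein factorisation is a map $f\colon\oX\to\oC$ with connected fibres onto a smooth compact curve. Since $Y$ is connected, $Y=f^{-1}(c)$ for a point $c\in\oC$.

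\medskip
\textbf{Step 2.} \textit{The form descends.} The fibres of $f$ near $Y$ lie in $V$. They are compact and connected, so $g$ is constant on them. Hence $\omega\wedge d\varphi$ vanishes on an open set, and so everywhere. Write $\omega=\lambda\,d\varphi$ with $\lambda$ meromorphic on $\oX$. Since $d\lambda\wedge d\varphi=d\omega=0$, the function $\lambda$ is constant on the general fibres of $f$, and thus comes from a meromorphic function on $\oC$. Therefore $\omega=f^*\eta$ for a nonzero meromorphic form $\eta$ on $\oC$.

\medskip
\textbf{Step 3.} \textit{The base is hyperbolic.} Put $C:=f(X)$. For $b\in C$ let $m_b$ be the greatest common divisor of the multiplicities of the components of $f^{-1}(b)$ not contained in $D$. All but finitely many fibres of $f$ are smooth, connected and not contained in $D$, and such fibres stay connected when $D$ is removed. So we have defined an orbicurve $\cC$ and a fibration $f\colon X\to\cC$.

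Put $\nu_b:=1+\ord_b\eta$ for $b\in\oC$. Let $E$ be a component of $f^{-1}(b)$ of multiplicity $\mu$. Near a general point of $E$ we have $f=z_1^\mu$ in suitable coordinates, so
\begin{equation}\label{orders}
1+\ord_E\omega=\mu\,\nu_b,
\end{equation}
where $\ord_E\omega$ is the order of $\omega$ as an ordinary meromorphic form. The left side is nonnegative, and it is positive if $E\not\subseteq D$. Hence $\nu_b\ge0$ for all $b$, and $\nu_b\ge1$ for $b\in C$. That is, $\eta$ is a holomorphic logarithmic form on $C$. Since $\sum_b\ord_b\eta=-e(\oC)$, we get
\[
-e(\cC)=\sum_{b\in\oC\setminus C}\nu_b+\sum_{b\in C}\Big(\nu_b-\frac1{m_b}\Big),
\]
and every term on the right is nonnegative.

It remains to see that the term of $c$ is positive. For $E\subseteq Y$ the left side of \eqref{orders} is the vanishing order of $g$ along $E$. So $\nu_c\ge1$, which settles the case $c\notin C$. If $c\in C$, taking greatest common divisors in \eqref{orders} gives $m_c\nu_c=m(Y)\ne1$, and so $\nu_c>1/m_c$.
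\end{proof}

\subsection{Description of the BNS set}

We can now prove Theorem \ref{main}, with a third equivalent condition.

\begin{thrm}\label{bns theorem}
With $X$, $\chi$, $\omega$ and $Z$ as in Section \ref{prelim}, the following are equivalent:
\begin{itemize}
\item[(i)] $[\chi]\notin\Sigma(\Gamma)$;
\item[(ii)] $\chi\in f^*H^1(\pi_1^{\orb}(\cC),\R)$ for some fibration $f\colon X\to\cC$ over a quasi-projective hyperbolic orbicurve;
\item[(iii)] $m(Y)\ne1$ for some connected component $Y$ of $Z$.
\end{itemize}
For any $f$ as in \textup{(ii)} there is a holomorphic logarithmic $1$-form $\eta$ on $C$ with $\chi=[f^*\re\eta]$.
\end{thrm}

\begin{proof}
If (iii) fails, then $[\chi]\in\Sigma(\Gamma)$ by Theorem \ref{connected} and Lemma \ref{criterion}. So (i) implies (iii). By Proposition \ref{fibration}, (iii) implies (ii). Since $f_*$ is surjective, (ii) implies (i) by \eqref{quotient} and Lemma \ref{fuchsian}. The last assertion is Lemma \ref{form} applied to the curve $C$.
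\end{proof}

\section{Solvable quotients}\label{solvable}

We follow the scheme of \cite{Delz}. Write $\Gamma'=[\Gamma,\Gamma]$ and $\Gamma''=[\Gamma',\Gamma']$. We use three known results.
\begin{itemize}
\item[(a)] Every finitely generated solvable group which is not virtually nilpotent maps onto a virtually metabelian group which is not virtually nilpotent \cite[Th\'eor\`eme 3.2]{Delz}.
\item[(b)] If $\Sigma(\Gamma)$ contains every ray, then $\Gamma'$ is finitely generated \cite[Theorem B1]{BNS}.
\item[(c)] If $\Gamma$ is the fundamental group of a quasi-K\"ahler manifold and $\Gamma'$ is finitely generated, then the polycyclic group $\Gamma/\Gamma''$ is virtually nilpotent. This is a special case of \cite[Theorem 4.9]{AN}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{main solvable}]
Finite \'etale covers of $X$ are again quasi-projective, respectively quasi-K\"ahler. By (a), after passing to such a cover we may assume that $\Gamma=\pi_1(X)$ has a metabelian quotient which is not virtually nilpotent. Then $\Gamma/\Gamma''$ is not virtually nilpotent, so $\Gamma'$ is not finitely generated by (c). By (b) some ray lies outside $\Sigma(\Gamma)$, and Theorem \ref{main} provides the fibration.

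The second assertion follows, because a virtually solvable group cannot map onto a lattice in $\operatorname{PSL}_2(\R)$.
\end{proof}

\end{document}
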